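# Growth of formal CR mappings from generically minimal submanifolds

Claude

*Autonomous unpublished manuscript*

## §1. Introduction and statement of the results

**1.1. Main theorem.** Let $(m_k)$ be a log-convex sequence of positive numbers. A formal series $\sum F_\alpha x^\alpha$ *has growth* $(m_k)$ if $|F_\alpha|\le C^{|\alpha|+1}m_{|\alpha|}$ for some $C$. We bound the growth of a formal CR equivalence by that of the two manifolds.

**Theorem 1.2.** *Let $M,M'$ be formally equivalent formal generic submanifolds of $(\mathbb C^n,0)$, $n\ge2$, of any codimension, with defining series of growth $(m_k)$.*

1. *Suppose that $M$ is minimal. Then every invertible formal CR mapping $h\colon M\to M'$ has growth $(m_{k+c})$ for some $c\in\mathbb N$ if and only if $M'$ is holomorphically nondegenerate.*
2. *Suppose only that $M$ is generically minimal, or that $M$ is a hypersurface. Then the same equivalence holds with the growth $(k!^\sigma m_{k+c})$, for some $\sigma,c\in\mathbb N$.*

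Definitions are recalled in §2. For hypersurfaces and $m_k=1$, part (1) is Merker's convergence theorem [18]. For $m_k=k!^\sigma$, it says that the Gevrey order is preserved with no loss. For example, a formal normal form of a minimal, holomorphically nondegenerate real analytic manifold has exactly the Gevrey order of the normalizing map. Every series has some log-convex growth, so the theorem applies to the Taylor series of $\mathcal C^\infty$ manifolds with no further regularity assumption.

**1.3. Arbitrary mappings and targets.** We deduce Theorem 1.2 from a statement which assumes nothing about the mapping or the target. Here $\mathcal M$ denotes the complexification of $M$.

**Theorem 1.4.** *Let $M$ be generically minimal, with defining series of growth $(m_k)$, and let $h\colon(\mathbb C^n,0)\to(\mathbb C^{n'},0)$ be any formal map. Then*
$$h(t)=\Phi(t,\hat u(t)),$$
*where $\hat u$ is a formal map with $\hat u(0)=0$, and $\Phi(t,u)$ has the following properties.*

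1. *$\Phi$ has growth $(k!^\sigma m_{k+c})$ for some $\sigma,c\in\mathbb N$, with $\sigma=0$ if $M$ is minimal.*
2. *If $r'$ has growth $(m_k)$ and $r'(t,\tau,h(t),\bar h(\tau))=0$ on $\mathcal M$, then $r'(t,\tau,\Phi(t,u),\bar\Phi(\tau,\underline u))=0$ on $\mathcal M$, identically in $(u,\underline u)$.*

Truncating $\hat u$ approximates $h$ to any order by maps of the growth in (1) which satisfy the same equations. In particular, let $M$ be a connected real analytic generic submanifold that is minimal somewhere. At *every* point of $M$, every formal map into a real analytic set is then a limit of Gevrey formal maps into that set. At minimal points the approximating maps can be taken convergent.

**1.5. Brief history.** After Chern–Moser [6] and Baouendi–Ebenfelt–Rothschild [3], convergence for minimal holomorphically nondegenerate hypersurfaces was obtained by Merker [18] and Mir [21]. It was extended to any codimension in [4, 19]. For minimal analytic sources, Meylan–Mir–Zaitsev [20] proved approximation when the target is algebraic, and Lamel–Mir [15] proved convergence for analytic targets without complex curves. At nonminimal points, Kossovskiy–Shafikov [14] found divergent equivalences, and Kossovskiy–Lamel–Stolovitch [13] proved Gevrey bounds for Levi-nonflat hypersurfaces in $\mathbb C^2$. Fürdös [8] studied finitely nondegenerate smooth CR maps between Denjoy–Carleman manifolds.

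The convergence proofs in the minimal case descend from Segre chains to the ambient space. For divergent series such a descent loses regularity (Chaumat–Chollet [5]). On $\operatorname{Im}z=|w|^{2q}$, for instance, the series $\sum k!^{2q}z^k$ has growth $(k!)$ on every Segre chain from $0$. Our proof therefore does not use Segre chains.

**1.6. Necessity.** By [14], the factor $k!^\sigma$ cannot be omitted at nonminimal points. The other features of the theorems are needed too, as we check at the end of §7.

**Proposition 1.7.**

1. *If $M'$ is holomorphically degenerate and formally equivalent to $M$, there are equivalences whose coefficients grow arbitrarily fast.*
2. *If $\sup_k(m_{k+1}/m_k)^{1/k}<\infty$, one may take $c=0$. Otherwise no fixed $c$ works in Theorem 1.2(1), even in $\mathbb C^2$.*
3. *For the nowhere minimal manifold $\mathbb C\times\mathbb R^3\subset\mathbb C^4$, Theorem 1.4 with $m_k=1$ fails whatever growth is allowed for $\Phi$.*

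**1.8. Summary of the proof.** In §3 we introduce differentials which obey the chain rule only for series of the prescribed growth. The idea of measuring dependence by differentials comes from Ax [2] and Wilkie [24]. The resulting rank plays the role of the transcendence degree in [20] and of the divergence rank in [15].

A relation between $h$ and $\bar h$ produces a form that can be written both in $t$ alone and in $\tau$ alone. In §4 we show that such forms lie in finite-dimensional integrable systems. In §§5–6 we show that these systems vanish, by eliminating one variable at a time. The factor $k!^\sigma$ arises there as in Maillet's theorem [17]. The theorems follow in §7.

**1.9. Closing remark.** The integers $\sigma$ and $c$ may depend on $h$. We do not determine their best values for a given manifold.

## §2. Preliminaries and notations

**2.1. Defining equations.** A formal generic submanifold $M$ of codimension $d$ is given by $r\in\mathbb C[[t,\tau]]^d$ with $r(0)=0$, $\bar r(\tau,t)=r(t,\tau)$ and $\operatorname{rank}r_t(0)=d$. The ring of $\mathcal M$ is $\mathbb C[[t,\tau]]/(r)$. A formal map $h$ is a CR mapping into $M'=\{r'=0\}$ if $r'(h(t),\bar h(\tau))=0$ in this ring.

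Write $t=(w,z)$ and $\tau=(\zeta,\xi)$ with $\det r_z(0)\ne0$. Both $(t,\zeta)$ and $(w,\tau)$ are coordinate systems on $\mathcal M$. We put $\underline{\mathcal L}_j=\partial/\partial\zeta_j$ in the first and $\mathcal L_j=\partial/\partial w_j$ in the second.

**2.2. Minimality and holomorphic nondegeneracy.** We call $M$ *minimal* if these fields and their iterated brackets span $T_0\mathcal M$. We call it *generically minimal* if they span all vector fields over the fraction field of the ring of $\mathcal M$. It is *holomorphically nondegenerate* if no nonzero formal field $\sum a_j(t)\partial_{t_j}$ preserves $(r)$. These notions are formally invariant, and are the usual ones for analytic $M$.

A holomorphically nondegenerate hypersurface is generically minimal. Otherwise the formal Frobenius theorem gives a first integral $g$ of the $\mathcal L_j,\underline{\mathcal L}_j$ with $g(0)=0$ and $dg(0)\neq0$. Then $g=g_1(t)=g_2(\tau)$ on $\mathcal M$, so $g_1-g_2$ generates $(r)$, and any holomorphic field killing $g_1$ preserves $(r)$.

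**2.3. The class $\mathcal A$.** We treat two classes of series, in any number of variables.

* **Case I:** $\mathcal A$ consists of the series of growth $(m_{k+c})$ for some $c$.
* **Case II:** $\mathcal A$ consists of the series of growth $(k!^\sigma m_{k+c})$ for some $\sigma,c$.

Both are stable under conjugation, differentiation, deletion of terms and exact division by monomials.

Give each variable weight $1$ or $2$, and let $\langle\alpha\rangle$ be the weighted degree. A termwise linear operator $Tx^\alpha=\sum_\beta T_{\alpha\beta}x^\beta$ is *admissible* if only exponents with $|\beta|\ge|\alpha|$ and $\langle\beta\rangle>\langle\alpha\rangle$ occur, and
$$\sum_\beta|T_{\alpha\beta}|\le C(1+|\alpha|)^N,\qquad\text{with $N=0$ in Case I.}$$
All weights are $1$ unless otherwise stated.

**Lemma 2.4.** *The class $\mathcal A$ is stable under products, composition, inversion of units and the implicit function theorem. Let $g,G$ be vectors with entries in $\mathcal A$, $g(0)=0$, and let $T$ be a matrix of admissible operators. Then the equation $z=g+T\,G(x,z)$ has a unique formal solution with $z(0)=0$, and it lies in $\mathcal A$.*

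*Proof.* Finitely many series of $\mathcal A$ have a common log-convex growth $(\mu_k)$, which we normalize by $\mu_0=\mu_1=1$. This sequence is nondecreasing, and $\mu_j\mu_k\le\mu_{j+k-1}$ for $j,k\ge1$. Hence $\mu_j\mu_{k_1}\cdots\mu_{k_j}\le\mu_{k_1+\dots+k_j}$ when all $k_i\ge1$. For $0<\epsilon\le1$, consider the Banach algebra norm
$$\|F\|=\sum_\alpha\frac{|F_\alpha|\,\epsilon^{\langle\alpha\rangle}}{\mu_{|\alpha|}\,\langle\alpha\rangle!^N}.$$
Series of finite norm lie in $\mathcal A$. The norm of a series of growth $(\mu_k)$ without constant term tends to $0$ with $\epsilon$.

For series without constant term we have $\|g_1\cdots g_j\|\le\|g_1\|\cdots\|g_j\|/\mu_j$. So substitution of such series into a fixed $F$ of growth $(\mu_k)$ is bounded and Lipschitz on a small ball, uniformly in $\epsilon$. If $F$ has order at least $2$, the Lipschitz constant tends to $0$ with the radius. This gives composition and inversion, and the contraction principle gives implicit functions.

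Finally, $\|T\|=O(\epsilon)$, so the last equation is solved by contraction for small $\epsilon$. Its formal solution is unique because $T$ raises the weighted order. ∎

**2.5. Division.** Let $R=\mathbb C[[x]]$, $x=(x_1,\dots,x_\nu)=(x',s)$, with maximal ideal $\mathfrak m$ and fraction field $K$. Put $R'=\mathbb C[[x']]$.

A polynomial $W=s^d+\sum_{j=1}^da_j(x')s^{d-j}$ is *balanced* if $\operatorname{ord}a_j\ge j$. A series whose initial form does not vanish on the $s$-axis is a unit times a balanced polynomial. We write $Q_W$ for the quotient in Weierstrass division by $W$.

Expand $a_j=\sum_{|\beta|=j}x'^\beta a_{j\beta}(x')$. This gives $W=\mathbf W(\lambda(x'),s)$, where the tuple $\lambda(x')$ consists of $x'$ and the $a_{j\beta}-a_{j\beta}(0)$, and where $\mathbf W\in\mathbb C[\lambda,s]$ is balanced. After rescaling $\lambda$, the coefficients of $\mathbf W-s^d$ have $\ell^1$ norm at most $1/2$. We have
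$$Q_{\mathbf W}=\sum_{j\ge0}\bigl(-Q_{s^d}\circ(\mathbf W-s^d)\bigr)^j\circ Q_{s^d}.$$
The operator in parentheses does not lower degrees and has $\ell^1$ norm at most $1/2$. Consequently *$Q_{\mathbf W}$ preserves $\mathcal A$, and $Q_{\mathbf W}\circ\int_0^s\circ\,\mathbf W$ is admissible with $N=0$.* Additional variables may be present.

Let $\mathcal B$ be the class of series $F(\lambda(x'),s,z)$, where $F\in\mathcal A$, $\lambda(x')$ is any finite tuple of *formal* series vanishing at $0$, and $z$ denotes possible additional variables. It contains $R'[s]$, and is stable under products, composition in $z$, inversion of units, $\partial_s$ and $\partial_z$.

**Lemma 2.6.** *Let $F,g\in\mathcal B$. If $g$ divides both $F$ and a balanced polynomial in $R[[z]]$, then $F/g\in\mathcal B$.*

*Proof.* Primes of $R$ remain prime in $R[[z]]$, so $g=UW$ with $U$ a unit and $W$ balanced. By §2.5, $U=Q_Wg$ and $Q_WF$ lie in $\mathcal B$. ∎

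We shall use Lemma 2.4 for equations with data in $\mathcal B$. We solve with $\lambda$ indeterminate and then substitute $\lambda(x')$. In each application the specialized operator still raises the weighted order. The specialized equation therefore has only one solution vanishing at $0$, and that solution lies in $\mathcal B$.

## §3. Formal versus controlled growth

**3.1. Approximation theorem.** A *presentation* of a tuple $\hat y$ in $\mathfrak m$ is an expression $\hat y=\Phi(x,\hat u)$, with $\Phi(x,u)$ in $\mathcal A$ and $\hat u$ a tuple in $\mathfrak m$. For convergent series, the next result is Płoski's form [23] of Artin's theorem [1]; for controlled growth, compare Mouze [22]. We adapt the classical proof to our classes.

**Theorem 3.2.** *Every $\hat y$ has a presentation such that $G(x,\Phi(x,u))\equiv0$ for all $G\in\mathcal A$ with $G(x,\hat y)=0$.*

*Proof.* We use induction on $\nu$, the case $\nu=0$ being trivial. Let $I$ be the ideal of these $G$. Choose a longest tuple $F$ in $I$ whose gradients in the unknowns are independent over $K$ at the solution. Split the unknowns as $(y,v)$, with solution $(\hat y,\hat v)$, so that $\Delta=\det F_y$ has a nonzero value $\hat\Delta\in R$ there.

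The fields $\Delta\partial_{v_j}-(\operatorname{adj}F_y\,F_{v_j})\cdot\partial_y$ kill $F$, and they preserve $I$ by maximality. Expanded at $(\hat y,\hat v)$ with coefficients in $K$, they form a frame on the smooth formal manifold $\{F=0\}$. Thus every element of $I$ vanishes on this manifold, and it suffices to find a presentation solving $F=0$. If $F$ is empty, any presentation will do.

Multiplying $F_1$ by $x_1$ and changing $x$ linearly, we may assume that $\hat\Delta$ is a unit times a balanced $W$ of positive degree. Write
$$(\hat y,\hat v)=(y_0,v_0)+W^3(\hat y_1,\hat v_1),$$
with $y_0,v_0$ in $R'[s]$ and $\hat y_1,\hat v_1$ in $\mathfrak m$. Express $W,y_0,v_0$ as polynomials in $(\lambda,s)$ as in §2.5. With $\lambda$ indeterminate, divide $\Delta(x,y_0,v_0)$ by $\mathbf W$ and $F(x,y_0,v_0)$ by $\mathbf W^3$. The coefficients of the remainders lie in $\mathcal A$ and vanish at $\lambda(x')$.

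Replace $\lambda$ by the presentation $\Lambda(x',u')$ given by induction. The remainders now vanish identically, and $\Delta(x,y_0,v_0)=\mathbf WU$ with $U(0)\ne0$. By Taylor's formula,
$$\mathbf W^{-3}\operatorname{adj}F_y(x,y_0,v_0)\;F(x,y_0+\mathbf W^2z,v_0+\mathbf W^3u'')$$
lies in $\mathcal A$, and its $z$-derivative at $0$ is $U(0)\,\mathrm{Id}$. It vanishes at $(z,u',u'')=(W\hat y_1,\hat u',\hat v_1)$. Solving for $z$ by the implicit function theorem gives the presentation. ∎

**3.3. Differentials.** Let $\Omega$ be the $K$-vector space with generators $\mathbf da$, $a\in\mathfrak m$, and relations
$$\sum_iF_{y_i}(\hat y)\,\mathbf d\hat y_i=0\qquad\text{whenever }F\in\mathcal A,\ F(\hat y)=0.$$
Then $\mathbf d$ extends to a $\mathbb C$-derivation $K\to\Omega$ obeying the chain rule for $\mathcal A$. The formula $\mathbf d(b\,\mathbf da)=\mathbf db\wedge\mathbf da$ respects the relations. A differential form $\alpha$ with coefficients in $\mathcal A$ has a value $\alpha[\hat y]\in\bigwedge\Omega$, and $\mathbf d(\alpha[\hat y])=(d\alpha)[\hat y]$ for $1$-forms.

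Each vector field $X\in\sum K\partial_k$ defines a contraction $\iota_X\mathbf da=Xa$. Let $\Gamma\subset\Omega$ be the common kernel of these contractions. It carries the connection $\nabla_X=\iota_X\mathbf d$. Neither $\Gamma$ nor $\nabla$ depends on coordinates. We have $\Omega=\Gamma\oplus\bigoplus K\mathbf dx_k$, and $\Gamma$ is spanned by the projections
$$\theta(a)=\mathbf da-\sum\partial_ka\,\mathbf dx_k.$$
For $F\in\mathcal A$,
$$\theta(F(x,\hat y))=F_y(x,\hat y)\theta(\hat y),\qquad \mathbf d\theta(a)=\sum\mathbf dx_k\wedge\theta(\partial_ka).\tag{3.4}$$
Thus $\nabla_k\theta(a)=\theta(\partial_ka)$, and $\nabla$ is flat. Moreover $\mathbf d\omega-\sum\mathbf dx_k\wedge\nabla_k\omega\in\bigwedge^2\Gamma$ for $\omega\in\Gamma$.

A subspace $E\subset\Gamma$ is *integrable* if $\mathbf dE\subset\Omega\wedge E$. Such a subspace is $\nabla$-stable.

**Lemma 3.5.** *If finitely many forms $\alpha$ with coefficients in $\mathcal A$ satisfy $\alpha[x,\hat y]=0$, then $\hat y$ has a presentation with $(x,\Phi)^*\alpha=0$ for all of them.*

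*Proof.* Each equality $\alpha[x,\hat y]=0$ means that $g\alpha=\sum_l\beta_l\wedge dF_l$ in the free exterior algebra over $R$ on the symbols $\mathbf da$. Here $g\ne0$, and the $dF_l$ are finitely many defining relations.

Enlarge $\hat y$ to contain all the series $a$ involved, as well as $g$ and the coefficients of the $\beta_l$, minus their constant terms. Replace these series by variables. Then the $F_l$, and the coefficients of $g\alpha-\sum\beta_l\wedge dF_l$, become equations in $\mathcal A$ satisfied by the enlarged tuple. Theorem 3.2 gives a presentation solving them. The pullback of $g\alpha$ is then zero, while the pullback of $g$ is not. ∎

**Lemma 3.6.** *Let $R=R_1[[\chi]]$, where $R_1$ is a formal power series ring with associated objects $K_1,\Omega_1,\Gamma_1$.*

1. *The map $K\otimes_{K_1}\Omega_1\to\Omega$ is injective.*
2. *The elements of $K\Gamma_1$ killed by all $\nabla_{\chi_j}$ are those of $\Gamma_1$. Every subspace $E\subset K\Gamma_1$ stable under the $\nabla_{\chi_j}$ is spanned by $E\cap\Gamma_1$.*

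*Proof.* A linear form on $\Omega_1$ is a derivation $R_1\to K_1$ obeying the chain rule for $\mathcal A$. Extend it coefficientwise to $R\to K_1[[\chi]]$. Taylor expansion of $F(\hat y)$ at $\hat y|_{\chi=0}$ shows that the chain rule persists. So every linear form on $\Omega_1$ extends to a $K$-linear map $\Omega\to\operatorname{Frac}K_1[[\chi]]$. This proves (1).

For (2), expand in a basis of $\Gamma_1$. The constants of the $\partial_{\chi_j}$ in $K$ form $K_1$, which gives the first assertion. The space $E$ is spanned by its nonzero elements of minimal support. Normalize such an element to have one coefficient equal to $1$. Its $\chi$-derivatives have smaller support, hence vanish. ∎

## §4. Reflection identities and minimality

**4.1. Forms common to the two sides.** In this section $R$ is the ring of $\mathcal M$. Lemma 3.6 applies to $R_1=\mathbb C[[t]]$ and to $R_2=\mathbb C[[\tau]]$. We put
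$$\mathcal N=K\Gamma_1\cap K\Gamma_2\subset\Gamma.$$
The ring $\mathcal D=K[\partial_1,\dots,\partial_\nu]$ is left Noetherian. We use Gabber's theorem [9] in the following form. For a finitely generated $\mathcal D$-module $E$ with a good filtration, the radical of the annihilator of $\operatorname{gr}E$ is independent of the filtration and is closed under Poisson brackets.

**Proposition 4.2.** *If $M$ is generically minimal, $\mathcal N$ is a union of finite-dimensional integrable subspaces. If $M$ is minimal, these subspaces have horizontal bases.*

*Proof.* For a finite tuple $\hat y$, let $\Gamma(\hat y)=\sum_i\mathcal D\,\theta(\hat y_i)$. This space is integrable by (3.4). The $\mathcal D$-modules $E=\mathcal N\cap\Gamma(\hat y)$ are finitely generated and cover $\mathcal N$. By Lemma 3.6, $E$ is spanned by $E\cap\Gamma_1$, and also by $E\cap\Gamma_2$.

*Integrability.* The map $E\to\bigwedge^2(\Omega/E)$ induced by $\mathbf d$ is $K$-linear. Evaluating it on $E\cap\Gamma_j$ shows that its image lies in $\bigwedge^2(K\Gamma_j/E)$ for $j=1,2$, hence in $\bigwedge^2(\mathcal N/E)$. This last space injects into $\bigwedge^2(\Omega/\Gamma(\hat y))$, where the image is zero. So $E$ is integrable.

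*Finite dimension.* Choose generators of $E$ in $\Gamma_1$. They are killed by the $\underline{\mathcal L}_j$, so the symbols of these fields lie in the radical ideal of §4.1. So do the symbols of the $\mathcal L_j$, by symmetry, and those of all iterated brackets, by Gabber's theorem. By generic minimality the ideal contains the symbols of all $\partial_k$. Hence $\dim_KE<\infty$.

*Horizontal basis.* Suppose that $M$ is minimal. Choose bases $b_j\subset\Gamma_j$ of $E$, for $j=1,2$. There are nonzero $a_j\in R_j$ such that $\Lambda_j=R[1/a_j]\,b_j$ is stable under all $\nabla_k$.

The series $a_1,a_2$ are coprime in $R$. Indeed, a common prime factor would generate an ideal stable under the $\underline{\mathcal L}_j$ and the $\mathcal L_j$. By minimality it would be stable under all $\partial_k$, which is impossible.

Choose $g\ne0$ in $R$ with $gb_2\subset Rb_1$. Then $\Lambda=\Lambda_1\cap\Lambda_2\subset g^{-1}Rb_1$. Thus $\Lambda$ is a finitely generated $R$-module, stable under the $\nabla_k$, which spans $E$. On $\Lambda$, Katz's projector $\sum_\alpha(-x)^\alpha\nabla^\alpha/\alpha!$ (see [12]) has horizontal values and is the identity modulo $\mathfrak m\Lambda$. By Nakayama's lemma, horizontal elements generate $\Lambda$. ∎

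## §5. An indicial equation

**5.1. The operator.** In the absence of a horizontal basis we shall use the following lemma. We return to an arbitrary $R=\mathbb C[[x',s]]$ and put $\eta=s\partial_s$.

**Lemma 5.2.** *Let $V$ be a finite-dimensional $K$-space with a flat connection, let $\omega\in V$, and let $0\ne g\in R$. After a linear change of $x$, the initial form of $g$ does not vanish on the $s$-axis, and $\omega$ is killed by an operator $P=\sum_{j\le N}P_j(x)\eta^j$ such that, for some $\ell$,*
$$P_j\in\mathfrak m^\ell,\qquad P_j(0,s)=p_js^\ell+O(s^{\ell+1}),\qquad p(X):=\sum p_jX^j\ne0.\tag{5.3}$$

*Proof.* Embed $K$ in $\mathbb C(e)((s))$ by $x'=se$. The Euler field $\vartheta=\sum x_k\partial_k$ becomes $s\,\partial/\partial s$ at fixed $e$.

We apply the Turrittin–Levelt theorem [16]. It gives a finite extension $\Bbbk$ of $\mathbb C(e)$, a root $\varrho=s^{1/q}$, and a basis $b$ of $V\otimes\Bbbk((\varrho))$, divided into blocks $b_i$, such that
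$$\nabla_\vartheta b_i=(\vartheta\phi_i+C_i)b_i.$$
The $\phi_i\in\varrho^{-1}\Bbbk[\varrho^{-1}]$ are distinct. Each $C_i$ is a matrix over $\Bbbk$, no two of whose eigenvalues differ by a nonzero element of $q^{-1}\mathbb Z$.

Flatness gives $\nabla_{e_j}b_i=(\partial_{e_j}\phi_i+C_{ij})b_i$ with $C_{ij}$ over $\Bbbk$, as in [7]. Indeed, an off-diagonal block $X$ of the matrix of $\nabla_{e_j}$ satisfies $\vartheta X=\vartheta(\phi_i-\phi_{i'})X+C_iX-XC_{i'}$, so $X=0$ by comparison of orders. On the diagonal, the equation $\vartheta C_{ij}-[C_i,C_{ij}]=\partial_{e_j}C_i$ and the condition on eigenvalues exclude nonzero powers of $\varrho$.

Only countably many algebraic functions of $e$ occur in these data and in the change of basis and its inverse. Choose a point $e^0$ over which $\Bbbk$ is unramified and all these functions are holomorphic, and fix a branch. We also require that the leading coefficients of the nonzero $\phi_i$ do not vanish at $e^0$, and that the initial form of $g$ does not vanish at $(e^0,1)$. A linear change of $x$ makes $e^0=0$.

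Let $\mathcal O=\mathbb C[[e,\varrho]]$, with maximal ideal $\mathfrak n$. Both are preserved by $\eta=\vartheta-\sum e_j\partial_{e_j}$. After multiplying $b$ by a power of $\varrho$, we have $\omega\in U:=\mathcal O[\eta]\,b$.

If $\phi_i=0$, then $\mathcal Ob_i$ is $\eta$-stable. If $\phi_i$ has a pole of order $a>0$, then $\varrho^a\eta b_i$ is an invertible matrix over $\mathcal O$ times $b_i$, so $b_i$ lies in the submodule $\mathfrak nU$. Therefore $U/\mathfrak nU$, and hence every $U/\mathfrak n^jU$, has finite dimension over $\mathbb C$.

Put $U'=\mathcal O[\eta]\omega$. The ring $(\bigoplus\mathfrak n^j)[\eta]$ is left Noetherian, and $\bigoplus\mathfrak n^jU$ is finitely generated over it. So is the submodule $\bigoplus(U'\cap\mathfrak n^jU)$. Hence $U'\cap\mathfrak n^jU\subset\mathfrak nU'$ for large $j$, and $U'/\mathfrak nU'$ is finite-dimensional. We obtain a linear relation among the $\eta^j\omega$ with coefficients in $\mathcal O$, not all in $\mathfrak n$.

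The ring $\mathcal O$ is flat over $R[e]\subset K$, since the completion of $R[e]$ at $(e,s)$ is $\mathbb C[[e,s]]$. So there is such a relation with coefficients in $R[e]$. Multiplying it by a large power $s^\ell$ gives (5.3). ∎

## §6. Vanishing of the integrable systems

**6.1. Elimination of one variable.** The following proposition contains the main estimate.

**Proposition 6.2.** *Let $E\subset\Gamma$ be finite-dimensional and integrable. In Case I, assume also that $E$ has a horizontal basis. Then $E=0$.*

We use induction on $\nu$; for $\nu=0$ we have $\Omega=0$. It suffices to show that $E\subset K\Gamma'$ after a linear change of $x$, where $\Gamma'$ is the space associated with $R'$. Indeed, Lemma 3.6 then shows that $E\cap\Gamma'$ spans $E$, is integrable, and contains every horizontal element of $E$. The induction hypothesis applies to it.

**6.3. The Pfaffian system.** Suppose $E\neq0$. After clearing denominators, a basis of $E$ consists of values of polynomial $1$-forms $\beta_1,\dots,\beta_\rho$ at a tuple in $\mathfrak m$. Apply Lemma 3.5 to the forms $d\beta_i\wedge\beta_1\wedge\dots\wedge\beta_\rho$. The pullbacks of the $\beta_i$ form a completely integrable system with coefficients in $\mathcal A$.

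Their values are independent elements of $\Gamma$. Hence some $\rho\times\rho$ minor $\Delta$, formed from the coefficients of the differentials of the parameters, has a nonzero value $\hat\Delta\in R$. Split the parameters accordingly as $(y,v)$, with values $(\hat y,\hat v)$. The system becomes
$$\alpha=dy-\gamma,\qquad\gamma=\frac{a\,dx+b\,dv}{\Delta},\qquad d\alpha=\gamma_y\wedge\alpha,\tag{6.4}$$
with $a,b,\Delta$ in $\mathcal A$. The column
$$\omega=\alpha[x,\hat y,\hat v]=\theta(\hat y)-\frac b\Delta(x,\hat y,\hat v)\,\theta(\hat v)$$
is a basis of $E$. Since its entries lie in $\Gamma$, the ordinary pullback of $\alpha$ by $(x,\hat y,\hat v)$ is zero. Contracting the last identity of (6.4) with $\partial_s$ gives
$$\nabla_s\omega=A\omega,\qquad A=\partial_y\Bigl(\frac{a_\nu+b\,\partial_s\hat v}{\Delta}\Bigr)(x,\hat y,\hat v).$$

We now choose linear coordinates, a balanced multiple $W$ of $\hat\Delta$ of positive degree, and an integer $\kappa\geq 4$.

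*In Case I,* write $\omega=\hat B\omega^0$ with $\omega^0$ horizontal, so that $\partial_s\hat B=A\hat B$. Choose generic linear coordinates and $W$ such that $W\hat B$ and $W\hat B^{-1}$ have entries in $R$. Put $\kappa=9$.

*In Case II,* apply Lemma 5.2 to $\omega\in E^\rho$ and to a nonzero multiple $g\in\mathfrak m$ of $\hat\Delta$. Let $W$ be the balanced polynomial of $g$. Since $P\omega=0$, right division of $P\cdot\mathrm{Id}$ by $\eta-sA$ leaves no remainder. Multiplying $P$ by a power of $W$ preserves (5.3), with a larger $\ell$, and gives
$$P\cdot\mathrm{Id}=S\circ\hat\Delta(\eta-sA),\tag{6.5}$$
where $S$ is a matrix over $R[\eta]$. Put $\kappa=\ell+4$.

**6.6. A formal family of solutions.** Write
$$\hat y=y_0+W^\kappa\hat y_1,\qquad\hat v=v_0+W^\kappa\hat u,$$
with $y_0,v_0$ in $R'[s]$ and $\hat y_1,\hat u$ in $\mathfrak m$. Substitute $y=y_0+W^2z$ and $v=v_0+W^\kappa u$. Then $\Delta$ becomes $\hat\Delta$ times a unit. At fixed $x$, the equation $\alpha=0$ becomes the nonsingular integrable system
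$$\partial_uz=W^{\kappa-3}H(x,z,u),\qquad H=Wb/\Delta.\tag{6.7}$$
By Lemma 2.6, $H$ lies in $\mathcal B$.

Let $z(x,u)$ be the formal solution with $z(x,\hat u)=W^{\kappa-2}\hat y_1$, and put $Y=y_0+W^2z$. Then
$$Y(x,\hat u)=\hat y,\qquad Y\equiv y_0\pmod{W^{\kappa-1}}.$$
The pullback of $\alpha$ by $(x,Y,v_0+W^\kappa u)$ has the form $\sum\alpha_kdx_k$. By (6.4), the $\alpha_k$ satisfy a homogeneous linear differential system in $u$ over $K[[u-\hat u]]$. They vanish at $u=\hat u$, hence identically. In particular $y^*=Y(x,0)$ solves
$$\partial_sy^*=f(x,y^*),\qquad f(x,y)=\frac{a_\nu+b\,\partial_sv_0}{\Delta}(x,y,v_0).\tag{6.8}$$

**Lemma 6.9.** *The series $y^*$ lies in $\mathcal B$.*

*Proof in Case I.* We write $O(W^j)$ for $W^j$ times a formal series, $j\in\mathbb Z$. Choose $B=\hat B+O(W^9)$ with $WB$ over $R'[s]$. Then $B^{\pm1}=O(W^{-1})$, and $\det(WB)$ divides a power of $W$.

Derivatives of order $j$ of $a/\Delta$ and $b/\Delta$ have denominator $\Delta^{j+1}$. Comparison with the solution $(\hat y,\hat v)$ therefore gives
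$$f(x,y_0)-\partial_sy_0=O(W^7),\qquad f_y(x,y_0)-A=O(W^6),\qquad f_y(x,y_0)B-\partial_sB=O(W^5).$$
Substitute $y=y_0+W^6BZ$ in (6.8). The solution $y^*$ corresponds to a series $Z=O(W)$. For indeterminate $Z$ the increment is $O(W^5)$, so the quadratic Taylor remainder of $f$ is $O(W^{10-3})$. Thus the equation reads $B\,\partial_s(W^6Z)=O(W^7)$, that is,
$$\partial_s(W^6Z)=W^6G(x,Z)$$
with $G$ a formal series. The denominators in the expression of $G$ are products of $W$, $\det(WB)$ and $\Delta(x,y_0+W^6BZ,v_0)$. By Lemma 2.6, $G$ lies in $\mathcal B$.

Integrate in $s$ and apply $Q_{W^6}$, which kills the constant of integration:
$$Z=Q_{W^6}\int_0^sW^6G(x,Z)\,ds.$$
By §2.5 and Lemma 2.4, $Z$ lies in $\mathcal B$, and so does $y^*$. ∎

*Proof in Case II.* Write (6.8) as $\Delta\,\eta y-sa_\nu-b\,\eta v_0=0$. Modulo $\mathfrak m^{\ell+1}$, its linearization along $y^*$ is $\hat\Delta(\eta-sA)$. Apply to this equation the operator $S$ of (6.5), with its coefficients truncated at degree $\ell$. We get an equation
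$$G(\lambda(x'),s,y^*,\eta y^*,\dots,\eta^Ny^*)=0,\qquad G(\lambda,s,Y_0,\dots,Y_N)\in\mathcal A,$$
such that $G_{Y_j}\equiv P_j\,\mathrm{Id}$ modulo $\mathfrak m^{\ell+1}$ along the solution.

Fix $J>\ell$ with $p(k)\neq0$ for all integers $k\ge J$. Grouping monomials, write
$$y^*=y^\sharp(x,\psi(x'))+s^JZ_0(x),\qquad\lambda(x')=\lambda^\sharp(x',\psi(x')),$$
with $\psi(0)=0$ and $Z_0(0)=0$. Here $y^\sharp$ and $\lambda^\sharp$ are the Taylor polynomials of degree $J$, plus linear combinations of the terms $x^\beta\psi_i$ with $|\beta|=J$.

With $\psi$ and $Z=(Z_0,\dots,Z_N)$ indeterminate, put
$$G^\sharp(x,\psi,Z)=G\bigl(\lambda^\sharp,s,(\eta^jy^\sharp+s^JZ_j)_j\bigr).$$
Modulo the ideal $(x)^J$, the arguments of $G$ agree with those of the solution. Hence $G^\sharp_{Z_j}\equiv s^JP_j\,\mathrm{Id}$ modulo $s^J(x)^{\ell+1}$. By (5.3),
$$G^\sharp=G^\sharp(x,\psi,0)+s^J\Bigl(s^\ell\sum_jp_jZ_j+\sum_\beta x^\beta G_\beta(x,\psi,Z)\Bigr).$$
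Here $G_\beta\in\mathcal A$, and $x^\beta$ runs over the monomials of degree $\ell$ or $\ell+1$ other than $s^\ell$.

For our solution, $Z_j=(\eta+J)^jZ_0$. Applying $Q_{s^{J+\ell}}$ gives
$$Z_j=g_j(x,\psi)-\sum_\beta T_{j\beta}G_\beta(x,\psi,Z),\qquad T_{j\beta}=\frac{(\eta+J)^j}{p(\eta+J)}\circ Q_{s^\ell}\circ x^\beta,$$
with $g_j\in\mathcal A$. Give $x'$ weight $2$, and give $s,\psi$ weight $1$. Since $|\beta|\ge\ell$ and $\langle\beta\rangle>\ell$, the operators $T_{j\beta}$ are admissible. Also $g_j(0)=0$, because $Z_j(0)=0$. By Lemma 2.4, $Z_0$ lies in $\mathcal B$, and so does $y^*$. ∎

**6.10. End of proof of Proposition 6.2.** By Lemmas 6.9 and 2.6, the initial value $z(x,0)$ for (6.7) lies in $\mathcal B$. Radial integration in $u$ gives
$$z=z(x,0)+\sum_iT_i\bigl(W^{\kappa-3}H_i(x,z,u)\bigr),\qquad T_iu^\alpha=\frac{u_iu^\alpha}{|\alpha|+1}.$$
These operators are admissible with $N=0$. So $z$ and $Y$ lie in $\mathcal B$. By (3.4), modulo $K\Gamma'$ we have
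$$\theta(\hat y)\equiv Y_u(x,\hat u)\,\theta(\hat u),\qquad\theta(\hat v)\equiv W^\kappa\theta(\hat u).$$
Since $Y_u=W^\kappa b/\Delta$, it follows that $\omega\equiv0$. Thus $E\subset K\Gamma'$, as required. ∎

## §7. Growth of the mapping

**7.1. Proof of Theorem 1.4.** We work in Case I if $M$ is minimal, and in Case II otherwise. Propositions 4.2 and 6.2 give
$$K\Gamma_1\cap K\Gamma_2=0.\tag{7.2}$$
Let $\rho$ be the dimension of the span of the $\theta(h_i)$ in $\Gamma_1$. Apply Lemma 3.5 over $\mathbb C[[t]]$ to the forms $dt_1\wedge\dots\wedge dt_n\wedge dt'_{i_0}\wedge\dots\wedge dt'_{i_\rho}$. We obtain a presentation $h=\Phi(t,\hat u)$ in which $\Phi_u$ has generic rank at most $\rho$. It satisfies (1), and we now prove (2).

Use the coordinates $x=(t,\zeta)$ on $\mathcal M$. The change to $(w,\tau)$ lies in $\mathcal A$, so both systems define the same map $\theta$. Put
$$v=(u,\underline u),\qquad\hat v=(\hat u(t),\bar{\hat u}(\tau)),\qquad\Xi(x,v)=(\Phi(t,u),\bar\Phi(\tau,\underline u)).$$
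By Lemma 3.6, conjugation and (7.2), the forms $\theta(\Xi_i(x,\hat v))$ span a space of dimension $2\rho$. Renumber so that the first $2\rho$ are independent. By (3.4), some maximal minor $\delta$ of $\partial_v(\Xi_1,\dots,\Xi_{2\rho})$ is nonzero at $\hat v$.

Let $\mathcal J$ be the set of $G(x,v)\in\mathcal A[1/\delta]$ such that
$$G(x,\hat v)=0,\qquad d_vG\wedge d_v\Xi_1\wedge\dots\wedge d_v\Xi_{2\rho}=0.$$
It contains $r'(t,\tau,\Xi)$, because $\Xi_v$ has generic rank at most $2\rho$.

For $G\in\mathcal J$, Cramer's rule gives $d_vG=\sum_{i\le2\rho}G_i\,d_v\Xi_i$ with $G_i\in\mathcal A[1/\delta]$. Applying $\theta$ to $G(x,\hat v)=0$ yields $\sum G_i(x,\hat v)\,\theta(\Xi_i(x,\hat v))=0$, so every $G_i(x,\hat v)$ is zero. Next, $\sum d_vG_i\wedge d_v\Xi_i=0$. Wedging with all $d_v\Xi_j$, $j\ne i$, $j\le 2\rho$, shows that $G_i\in\mathcal J$.

The ideal generated by $\mathcal J$ is therefore stable under $\partial_v$. Hence all $v$-derivatives of $r'(t,\tau,\Xi)$ vanish at $\hat v$. By Taylor's formula, this series is zero. ∎

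**7.3. Proof of Theorem 1.2.** Necessity is Proposition 1.7(1). Suppose that $M'$ is holomorphically nondegenerate. By §2.2, $M$ is generically minimal in all cases. Take $\Phi$ as in §7.1, and let $r'$ define $M'$.

Differentiating $r'(\Phi,\bar\Phi)=0$ in $u_j$ gives $r'_{t'}(h,\bar h)\,\Phi_{u_j}(t,\hat u)=0$ on $\mathcal M$. Since $(h,\bar h)$ is an isomorphism of $\mathcal M$ onto $\mathcal M'$, the holomorphic field with coefficients $\Phi_{u_j}(t,\hat u)\circ h^{-1}$ preserves $(r')$. It is therefore zero. By (3.4), $\theta(h)=0$. So $\rho=0$, hence $\Phi_u\equiv0$, and $h=\Phi(t,0)$ lies in $\mathcal A$. ∎

**7.4. Proof of Proposition 1.7.** (1) We use the flow construction of Baouendi–Rothschild recalled in [18]. Let $h$ be one equivalence, let $X\ne0$ be a formal holomorphic field tangent to $M'$, and let $\varpi=\sum_{j\ge2}c_j(t_1')^j$. Then $\exp(\varpi X)\circ h$ is an equivalence. Its part of degree $j+\operatorname{ord}X$ depends only on $c_2,\dots,c_j$, and is a nonconstant affine function of $c_j$. We can make these parts as large as we like, one after another.

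(2) The first assertion is immediate. For the second, let $\phi(w)=1+\sum_{j\ge1}m_{j+2q}w^j$, and consider
$$M\colon\operatorname{Im}z=|w\phi(w)|^{2q},\qquad M'\colon\operatorname{Im}z'=|w'|^{2q}.$$
Both are minimal and holomorphically nondegenerate. Both have growth $(m_k)$, since series of growth $(m_{k+2q})$ form a ring. In the equivalence $(w\phi(w),z)$, the coefficient of $w^k$ is $m_{k+2q-1}$ for $k\ge2$. If $(m_{k+1}/m_k)^{1/k}$ is unbounded, this forces $c\ge2q-1$.

(3) We adapt Gabrielov's example [10]; see also [11]. Let $N_k\ge1$ be any increasing sequence. Put $\varepsilon_j=1/(j!N_j)$, $\varepsilon(w)=\sum\varepsilon_jw^j$, and
$$g(z)=\sum_{k\ge2}N_k\Bigl(z_1^{k-1}z_3-\sum_{j\le k}\varepsilon_jz_1^{k-j}z_2^j\Bigr).$$
The series $f(z_1,w)=g(z_1,z_1w,z_1\varepsilon(w))=\sum_{j>k\ge2}N_k\varepsilon_jz_1^kw^j$ converges. On $\mathcal M=\{z=\xi\}$, the convergent relations
$$h_1(t)=\bar h_1(\tau),\qquad h_1-f=(z_2-z_1w)h_2+(z_3-z_1\varepsilon(w))h_3$$
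have a formal solution with $h_1=g$.

For any solution, the first relation makes $h_1$ independent of $w$. The entire function $\varepsilon$ is transcendental, so the substitution $z\mapsto(z_1,z_1w,z_1\varepsilon(w))$ is injective on $\mathbb C[[z]]$. The second relation then forces $h_1=g$. This applies to $\Phi(t,0)$, whose coefficients therefore include all the $N_k$ with $k\ge2$. ∎

## References

[1] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968).

[2] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971).

[3] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Convergence and finite determination of formal CR mappings*, J. Amer. Math. Soc. 13 (2000).

[4] M. S. Baouendi, N. Mir, L. P. Rothschild, *Reflection ideals and mappings between generic submanifolds in complex space*, J. Geom. Anal. 12 (2002).

[5] J. Chaumat, A.-M. Chollet, *On composite formal power series*, Trans. Amer. Math. Soc. 353 (2001).

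[6] S. S. Chern, J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974).

[7] A. van den Essen, A. H. M. Levelt, *Irregular singularities in several variables*, Mem. Amer. Math. Soc. 40, no. 270 (1982).

[8] S. Fürdös, *Ultradifferentiable CR manifolds*, arXiv:1808.02685.

[9] O. Gabber, *The integrability of the characteristic variety*, Amer. J. Math. 103 (1981).

[10] A. M. Gabrielov, *Formal relations between analytic functions*, Funct. Anal. Appl. 5 (1971).

[11] M. E. Alonso, F. J. Castro-Jiménez, H. Hauser, C. Koutschan, *Echelons of power series and Gabrielov's counterexample to nested linear Artin approximation*, RICAM Report 2018-12.

[12] N. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS 39 (1970).

[13] I. Kossovskiy, B. Lamel, L. Stolovitch, *Equivalence of three-dimensional Cauchy–Riemann manifolds and multisummability theory*, arXiv:1612.05020.

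[14] I. Kossovskiy, R. Shafikov, *Divergent CR-equivalences and meromorphic differential equations*, J. Eur. Math. Soc. 18 (2016).

[15] B. Lamel, N. Mir, *Convergence and divergence of formal CR mappings*, Acta Math. 220 (2018).

[16] A. H. M. Levelt, *Jordan decomposition for a class of singular differential operators*, Ark. Mat. 13 (1975).

[17] B. Malgrange, *Sur le théorème de Maillet*, Asymptotic Anal. 2 (1989).

[18] J. Merker, *Convergence of formal invertible CR mappings between minimal holomorphically nondegenerate real analytic hypersurfaces*, arXiv:math/0012222.

[19] J. Merker, *Étude de la régularité analytique de l'application de réflexion CR formelle*, arXiv:math/0404248.

[20] F. Meylan, N. Mir, D. Zaitsev, *Approximation and convergence of formal CR-mappings*, Int. Math. Res. Not. (2003).

[21] N. Mir, *Formal biholomorphic maps of real analytic hypersurfaces*, Math. Res. Lett. 7 (2000).

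[22] A. Mouze, *Un théorème d'Artin pour des anneaux de séries formelles à croissance contrôlée*, C. R. Acad. Sci. Paris 330 (2000).

[23] A. Płoski, *Note on a theorem of M. Artin*, Bull. Acad. Polon. Sci. 22 (1974).

[24] A. J. Wilkie, *Some local definability theory for holomorphic functions*, London Math. Soc. Lecture Note Ser. 349 (2008).
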